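\documentclass[12pt,a4paper]{article}
\usepackage[top=50pt,bottom=60pt,left=68pt,right=66pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[title]{appendix}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\Large\bf Primordial black holes from modified supergravity\\[4pt] with the observed tilt and no light isocurvature modes}

\bigskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Modified (old-minimal $R+R^2$) supergravity without matter can produce Primordial Black Holes (PBHs) heavy enough to be dark matter. In the known models, however, the scalar tilt lies well below the measured value, and two of the four scalars are frozen by hand. We remove both restrictions. We prove that every smooth potential on a bounded field range is an exact single-field truncation of pure modified supergravity. The inflaton moves along a geodesic, the other three scalars have squared masses of at least $12H^2$, and the supergravity multiplet itself breaks supersymmetry. The action is obtained from two ordinary differential equations, with explicit bounds on their solution. As an application, we construct models with the power spectrum $A_s(k/k_*)^{n_s-1}[1+{\cal A}\,{\rm sech}^2\ln(k/k_p)]$, where the tilt and the position and height of the peak are independent. They give PBHs anywhere between $10^{17}$~g and $10^{22}$~g at the central Planck or ACT value of $n_s$, and they end in a Minkowski vacuum with four massive scalars.
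\end{abstract}

\section{Introduction}

Black holes formed in the early Universe \cite{ZN,Hawking} can make up all of dark matter if their masses lie between roughly $10^{17}$~g and $10^{22}$~g \cite{Carr}. To produce them from inflation, the curvature power spectrum must have a peak about seven orders of magnitude above its Cosmic Microwave Background (CMB) amplitude. The same model must also fit the scalar tilt,
\begin{equation}
n_s=0.9649\pm0.0042\ \ \text{(Planck \cite{Planck})},\qquad
n_s=0.9743\pm0.0034\ \ \text{(with ACT and DESI \cite{ACT})},\label{obs}
\end{equation}
and the bound $r<0.036$ on the tensor-to-scalar ratio \cite{BK}. Single-field potentials that combine a peak with such tilts have been studied numerically, see e.g.\ Refs.~\cite{FK,Wang}. It is harder to tell whether they can arise in a theory with restricted couplings.

Modified supergravity \cite{Cecotti,KT13} is such a theory. It contains only the old-minimal supergravity multiplet, its action is at most quadratic in the scalar curvature, and it propagates four real scalars. Aldabergenov, Addazi and Ketov \cite{AAK} showed that it can produce PBHs of $10^{16}$--$10^{20}$~g by double inflation. Their second stage takes about twenty e-folds away from the Starobinsky stage, so that their dark matter examples have $n_s\approx0.946$ or less. This is about eight standard deviations below the second value in Eq.~\eqref{obs}. Their analysis also sets two scalars to zero, one of which is massless in the vacuum, and leaves the stabilization of those scalars open.

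Later work has not resolved these problems within the pure theory. Ishikawa and Ketov \cite{IK1} scanned a larger family of actions in the same two-field approximation and reported agreement with Planck at best between $2\sigma$ and $3\sigma$. In Ref.~\cite{AAK2} supersymmetry breaking was combined with PBH production by adding a matter superfield, and the tilt remained low. The value $n_s\approx0.961$ was reached in Ref.~\cite{IK2} with a dual superpotential that is nonlinear in the scalaron superfield, which takes the model outside modified supergravity.

Arbitrary inflaton potentials are available in other formulations: with a free holomorphic function of the inflaton superfield \cite{KLR,KT14}, with a massive vector multiplet \cite{FKLP}, or with superderivatives of the curvature superfield \cite{OP,AMN}. None of these ingredients is present here. The work closest to ours is that of Dalianis et al.\ \cite{Dalianis}. Building on Ref.~\cite{HOW}, they found that R-symmetry violating terms let pure supergravity end Starobinsky inflation in a vacuum with broken supersymmetry. They also remarked that a slowly varying auxiliary scalar leads to an approximate $f(R)$ gravity. They did not determine which potentials can arise.

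In this paper we show that {\it all} smooth potentials on a bounded range arise, exactly and with the three remaining scalars heavy. The idea is the following. At a fixed value of the auxiliary scalar, the potential is a quadratic polynomial in the exponential of the scalaron. If the auxiliary scalar slides during inflation, the inflaton feels the envelope of a family of such polynomials. When that scalar is displaced from zero by an amount of the order of the inflationary scale, the envelope can have any shape. Consequently the PBH mass and the tilt are unrelated in modified supergravity.

Sections 2 and 3 give the action and its dual form with all four scalars. In Sec.~4 we reconstruct the action from a given potential. Section 5 treats the four-field dynamics and the vacuum, and ends with our main theorem. In Sec.~6 we apply it to a family of PBH models whose spectrum is known in closed form. Section 7 contains conclusions and the limitations of our results. Two technical steps are placed in Appendices A and B. All results are analytic.

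\section{Modified supergravity setup}

We set $M_{\rm Pl}=1$ and use the conventions of Ref.~\cite{AAK}. The Lagrangian is
\begin{equation}
{\cal L}=\int d^2\Theta\,2{\cal E}\left[-\tfrac18(\bar{\cal D}^2-8\cR)N(\cR,\bar\cR)+{\cal F}(\cR)\right]+{\rm h.c.},\label{master}
\end{equation}
where $\cR$ is the chiral curvature superfield, $N$ is real and ${\cal F}$ is holomorphic. The lowest component of $\cR$ is the auxiliary scalar of old-minimal supergravity, which propagates in this theory. We keep the Einstein form of ${\cal F}$ and write
\begin{equation}
{\cal F}=-3\cR~,\qquad N=3\left[1+J(S,\bar S)\right],\qquad S=2\cR/M~,\label{NF}
\end{equation}
with a reference mass $M$. The only input is therefore one real function $J$.

The basic model of Ref.~\cite{AAK} has $J=-1+|S|^2-\frac32\zeta|S|^4$, the beginning of a Taylor series at $S=0$. We work instead near a short segment of the real axis starting at $S=1$. With $S=s+iy$, our ansatz is
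\begin{equation}
J=\frac{w(s)}{s}+\frac12\left[4g(s)-\frac{d^2}{ds^2}\,\frac{w(s)}{s}\right]y^2-\frac{\xi}{3}\,y^4~.\label{ansatz}
\end{equation}
It contains two functions $w$ and $g>0$, and a constant $\xi$. The $y^2$ term is chosen so that $J_{S\bar S}=g(s)$ at $y=0$. The $\xi$-term will stabilize $y$, in the manner of the quartic term of Ref.~\cite{KL}.

\section{Dual supergravity}

\subsection{Metric and potential}

The theory \eqref{master} is classically equivalent to standard supergravity with two chiral superfields \cite{Cecotti,KT13}. After a shift of $T$ by $1/2$, the K\"ahler potential and superpotential for Eq.~\eqref{NF} are
\begin{equation}
K=-3\ln P~,\qquad P=T+\bar T-J(S,\bar S)~,\qquad W=3MST~.
\end{equation}
Let $\kappa=\sqrt{2/3}$, $P=e^{\kappa\varphi}$ and $b={\rm Im}\,T$. The scalar Lagrangian is $-\frac12G_{AB}\partial\phi^A\partial\phi^B-V$, with
\begin{align}
G&=\frac{6}{P^2}|dT-J_SdS|^2+\frac{6J_{S\bar S}}{P}|dS|^2\nonumber\\
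&=d\varphi^2+\frac{6}{P^2}(db-{\cal B})^2+\frac{6J_{S\bar S}}{P}(ds^2+dy^2)~,\qquad {\cal B}={\rm Im}(J_SdS)~.\label{metric}
\end{align}
There are no ghosts if $J_{S\bar S}>0$. The K\"ahler derivative of $W$ is
\begin{equation}
DW=(W_T-3W/P)(dT-J_SdS)+(W_S+J_SW_T)\,dS~.\label{DW}
\end{equation}
The two one-forms in Eq.~\eqref{DW} are orthogonal, and the standard formula $V=e^K(|DW|^2-3|W|^2)$ gives
\begin{equation}
V=\frac{3M^2}{P^2}\left[\frac{|T+SJ_S|^2}{J_{S\bar S}}-(2P+3J)|S|^2\right].\label{V}
\end{equation}
For the basic model with $S=\sigma/\sqrt6$ and $b=0$, this reproduces the two-field potential of Ref.~\cite{AAK}.

\subsection{The real slice}

Since $J$ is even in $y$, the reflection $(b,y)\to(-b,-y)$ preserves $G$ and $V$. Its fixed surface $b=y=0$ is therefore totally geodesic, and $\nabla V$ is tangent to it. On this surface, with $du=\sqrt g\,ds$,
\begin{equation}
G=d\varphi^2+\frac6P\,du^2~,\label{H2}
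\end{equation}
which is a hyperbolic plane of curvature $-1/6$. We also have $T+SJ_S=gF$, where
\begin{equation}
F\equiv\frac{P+dw/ds}{2g}~.\label{Fdef}
\end{equation}
The function $\hat V\equiv P^2V/3M^2$ is quadratic in $P$ at fixed $s$, and
\begin{equation}
\hat V=gF^2-2s^2P-3sw~,\qquad \partial_P\hat V=F-2s^2~,\qquad \partial_P^2\hat V=\frac1{2g}~.\label{Vhat}
\end{equation}

\section{Reconstruction of the action}

Let $U(\chi)$ be any smooth potential for a canonical field $\chi$ on a bounded interval. Shift $\chi$ so that the interval is $I=[-\Delta,0]$. Choose any mass $\Lambda>0$ such that
\begin{equation}
|U|,\ |U'|,\ |U''|\le\Lambda^2\quad\text{on }I~,\label{Lambda}
\end{equation}
and set
\begin{equation}
M^2=7\Lambda^2~,\qquad\lambda=1/40~.\label{constants}
\end{equation}
These constants are convenient rather than optimal. We now determine $w$ and $g$.

\subsection{The trajectory}

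With $E=e^{\kappa\chi}$, consider the curve
\begin{equation}
P=\frac{E}{(1+\lambda^2E)^2}~,\qquad u=\frac{\lambda E}{1+\lambda^2E}\label{curve}
\end{equation}
in the plane \eqref{H2}. Note that $P\le E\le1$ on $I$. Differentiation gives
\begin{equation}
\frac{d\varphi}{d\chi}=\frac{1-\lambda^2E}{1+\lambda^2E}\equiv\cos\vartheta~,\qquad
\frac{du}{d\chi}=\kappa\lambda P~,\qquad \sin^2\vartheta=4\lambda^2P~.\label{tangent}
\end{equation}
The tangent vector $\Sigma$ has unit length, the momentum $(6/P)\,du/d\chi$ is constant, and $d\varphi/d\chi\ne0$. Hence the curve is a geodesic, and $\chi$ is its arc length. It makes a small nonzero angle $\vartheta$ with the scalaron direction.

We require that, along the curve,
\begin{equation}
V=U~,\qquad \partial_\varphi V=U'\cos\vartheta~.\label{match}
\end{equation}
The first condition implies $\Sigma\cdot\nabla V=U'$. Because $\Sigma$ and $\partial_\varphi$ are linearly independent, the two conditions together imply
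\begin{equation}
\nabla V=U'\,\Sigma~.\label{grad}
\end{equation}

\subsection{The matching equations}

By Eq.~\eqref{Vhat}, the conditions \eqref{match} are equivalent to $gF^2=Ph^2$ together with
\begin{equation}
F=2s^2+\frac{P}{3M^2}\left(2U+\frac{U'\cos\vartheta}{\kappa}\right),\qquad
h^2\equiv2s^2+\frac{3sw}{P}+\frac{PU}{3M^2}~.\label{Fh}
\end{equation}
Two relations remain. The definition of $u$ requires $\sqrt g\,ds/d\chi=\kappa\lambda P$, and Eq.~\eqref{Fdef} requires $dw/ds=2gF-P$. Substituting $g=Ph^2/F^2$, we obtain a closed system for $s(\chi)$ and $w(\chi)$:
\begin{equation}
\frac{ds}{d\chi}=\kappa\lambda\sqrt P\,\frac Fh~,\qquad
\frac{dw}{d\chi}=\kappa\lambda P^{3/2}\left(2h-\frac Fh\right).\label{ODE}
\end{equation}
Here $F$ and $h>0$ are given by Eq.~\eqref{Fh}. We impose $s=1$ and $w=0$ at $\chi=-\Delta$.

\textbf{Existence on the whole interval.} Suppose that
\begin{equation}
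1\le s\le1.1~,\qquad0\le w\le0.1P~.\label{box}
\end{equation}
By Eqs.~\eqref{Lambda} and \eqref{constants}, the terms containing $U$ are smaller in modulus than $0.16$ in $F$ and $0.05$ in $h^2$. Therefore
\begin{equation}
1.84\le F\le2.58~,\quad1.95\le h^2\le2.8~,\quad1<\frac Fh<1.85~,\quad0.9<2h-\frac Fh<2.3~.\label{bounds}
\end{equation}
Both $s$ and $w$ increase, so the lower bounds in Eq.~\eqref{box} persist. Integrating Eq.~\eqref{ODE} with $P\le E$ and $\kappa\,d\chi=dE/E$ gives
\begin{equation}
s-1\le3.7\lambda\sqrt E<0.093~,\qquad w\le\tfrac23\cdot2.3\,\lambda E^{3/2}<0.04P~.
\end{equation}
The upper bounds in Eq.~\eqref{box} are thus never reached. The right-hand sides of Eq.~\eqref{ODE} are smooth in the region \eqref{box}, so the solution exists and is smooth on all of $I$.

Since $ds/d\chi>0$, we can regard $w$ and $g=Ph^2/F^2$ as smooth functions of $s$. Inserting them into Eq.~\eqref{ansatz} defines $J$ near a segment of the real axis. By construction, Eqs.~\eqref{Fdef} and \eqref{match} hold for this $J$. From Eq.~\eqref{bounds} we also get
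\begin{equation}
8.4\,\frac{\Lambda^2}{P}\le\frac{M^2}{g}\le24\,\frac{\Lambda^2}{P}~.\label{Mg}
\end{equation}
Appendix A extends $J$ to the whole complex plane with $J_{S\bar S}>0$.

\section{Four-field inflationary dynamics}

\subsection{Field equations}

Denote the curve of Sec.~4 by $\gamma^A(\chi)$, and take $\phi^A=\gamma^A(\chi)$ with $\chi$ an arbitrary function on spacetime. The geodesic equation and Eq.~\eqref{grad} give
\begin{equation}
\Box\phi^A+\Gamma^A_{BC}\,\partial\phi^B\!\cdot\partial\phi^C-G^{AB}\partial_BV=\Sigma^A\left(\Box\chi-U'\right).
\end{equation}
The stress tensor equals that of a canonical field with potential $U$. Every solution of the single-field model with values in $I$ therefore solves the full nonlinear equations of modified supergravity.

On a flat homogeneous background, the perturbations $Q^A$ in the spatially flat gauge obey \cite{SS}
\begin{equation}
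D_t^2Q^A+3HD_tQ^A+\frac{k^2}{a^2}Q^A+{\cal M}^A{}_BQ^B=\frac1{a^3}D_t\!\left(\frac{a^3}{H}\dot\phi^A\dot\phi_B\right)Q^B~.\label{pert}
\end{equation}
Here ${\cal M}$ is a symmetric matrix. For a unit vector $e$ orthogonal to $\Sigma$,
\begin{equation}
{\cal M}(e,e)=\nabla^2V(e,e)+\dot\chi^2\,{\cal K}(e,\Sigma)~,
\end{equation}
where $\nabla^2V$ is the covariant Hessian and ${\cal K}$ is the sectional curvature.

We have $D_t\Sigma=0$, and differentiating Eq.~\eqref{grad} along the geodesic gives
\begin{equation}
\nabla^2V(\Sigma,\Sigma)=U''~,\qquad\nabla^2V(\Sigma,e)=0~.\label{Hess}
\end{equation}
The component of Eq.~\eqref{pert} along $\Sigma$ is then the single-field Mukhanov--Sasaki equation. The three normal components decouple from it exactly, and the right-hand side does not act on them.

\subsection{Isocurvature masses}

We consider backgrounds with $\dot\chi^2\le\Lambda^2$, for which $H^2\le\Lambda^2/2$. The reflection symmetry separates the normal modes into one even mode, lying in the real slice, and two odd modes.

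\textbf{The even mode.} The $\varphi$-lines are unit-speed geodesics, so $\nabla^2V(\partial_\varphi,\partial_\varphi)=\partial_\varphi^2V$. Equations \eqref{Vhat} and \eqref{match} give
\begin{equation}
\partial_\varphi^2V=2M^2\left(\partial_P^2\hat V-\frac3P\partial_P\hat V+\frac{4\hat V}{P^2}\right)=\frac{M^2}{g}-\frac43U-\sqrt6\,U'\cos\vartheta~.
\end{equation}
Now write $\partial_\varphi=\Sigma\cos\vartheta-e_\perp\sin\vartheta$ and use Eq.~\eqref{Hess}. This yields the exact formula
\begin{equation}
m_\perp^2=\frac{1}{4\lambda^2P}\left(\frac{M^2}{g}-\frac43U-\sqrt6\,U'\cos\vartheta-U''\cos^2\vartheta\right)-\frac{\dot\chi^2}{6}~.\label{mperp}
\end{equation}
The three terms containing $U$ sum to less than $4.8\Lambda^2$ in modulus. With Eq.~\eqref{Mg} we find
\begin{equation}
1400\,\Lambda^2\le m_\perp^2\le(110\,\Lambda/P)^2~.\label{mperpb}
\end{equation}

\textbf{The odd modes.} Let $e_b$ be the unit vector along $\partial_b$, and let $e_y$ be the odd unit vector orthogonal to it. In Appendix B we derive
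\begin{equation}
{\cal M}_{bb}=\frac{M^2}{g}-\kappa U'\cos\vartheta-\frac{1+3\cos^2\vartheta}{6}\,\dot\chi^2~.\label{Mbb}
\end{equation}
Hence ${\cal M}_{bb}\ge(8.4-0.82-0.67)\Lambda^2>6.9\Lambda^2$.

To second order in $(b,y)$, the constant $\xi$ enters Eqs.~\eqref{metric} and \eqref{V} only through the term $-\xi y^2$ in $J_{S\bar S}$. It changes neither the background nor the connection along it. Its contribution to the quadratic Lagrangian is
\[
-3\xi y^2\left(\frac{\dot s^2}{P}+\frac{M^2F^2}{P^2}\right).
\]
The component of a fluctuation along $e_y$ is $y\sqrt{6g/P}$. Therefore ${\cal M}_{bb}$ and ${\cal M}_{by}$ do not depend on $\xi$, while
\begin{equation}
{\cal M}_{yy}={\cal M}_{yy}\big|_{\xi=0}+\frac{\xi}{g}\left(\dot s^2+\frac{M^2F^2}{P}\right).
\end{equation}
The coefficient of $\xi$ is bounded away from zero, because $F\ge1.84$. The entries at $\xi=0$ are continuous on the compact set $\chi\in I$, $\dot\chi^2\le\Lambda^2$. We can thus fix one finite $\xi$ such that
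\[
({\cal M}_{bb}-6\Lambda^2)({\cal M}_{yy}-6\Lambda^2)>{\cal M}_{by}^2
\]
on this whole set. Both odd eigenvalues then exceed $6\Lambda^2$.

\subsection{Critical points and supersymmetry breaking}

The $dS$ component of $DW$ in Eq.~\eqref{DW} equals $3MgF\neq0$, so supersymmetry is broken everywhere on the trajectory. The gravitino mass is
\begin{equation}
m_{3/2}=e^{K/2}|W|=\frac{3M}{2\sqrt P}\left(s+\frac wP\right).
\end{equation}
By Eq.~\eqref{grad}, a critical point of $U$ is a critical point of $V$. At $\dot\chi=0$, the Hessian of $V$ there has the eigenvalue $U''$ and three eigenvalues above $6\Lambda^2$. We have now proved our main result.

\medskip\noindent\textbf{Theorem.} {\it Let $U$ be a smooth function on $I=[-\Delta,0]$, and let $\Lambda>0$ satisfy Eq.~\eqref{Lambda}. There is a smooth real function $N$, with $N_{\cR\bar\cR}>0$ everywhere, for which the theory \eqref{master} with ${\cal F}=-3\cR$ has the following properties.
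\begin{enumerate}
\item[(i)] Every solution of Einstein gravity coupled to a canonical scalar $\chi\in I$ with potential $U$ is a solution of the full theory.
\item[(ii)] On every flat homogeneous and isotropic solution of this kind with $\dot\chi^2\le\Lambda^2$, the linear curvature perturbation obeys the single-field equation. The three isocurvature modes decouple from it, and their mass matrix satisfies ${\cal M}\ge6\Lambda^2\ge12H^2$.
\item[(iii)] Supersymmetry is broken, with $3.9\Lambda\le\sqrt P\,m_{3/2}\le4.8\Lambda$ and $P$ given by Eq.~\eqref{curve}. Every nondegenerate interior minimum of $U$ is a local minimum of $V$, with the same energy and four massive scalars.
\end{enumerate}}

\noindent No slow-roll approximation and no assumption on the sign of $U$ have been used. The scale $\Lambda$, and with it the isocurvature masses, can be taken as large as desired.

\textbf{Why the displacement of $\cR$ is needed.} The following limit is not part of the proof, but it explains the difference from earlier models. Suppose that $\vartheta\to0$ and that $S$ is so small that the terms $2s^2$ and $3sw/P$ in Eq.~\eqref{Fh} are negligible. Then $M^2/g=(2U+U'/\kappa)^2/3U$. The bracket in Eq.~\eqref{mperp} is nonnegative only if
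\begin{equation}
U''+\kappa U'\le\frac{U'^2}{2U}~.
\end{equation}
The Starobinsky potential saturates this inequality. For $U,U'>0$ it forces $U'/U$ to grow as the field rolls down. A stable scalaron valley near $\cR=0$ therefore cannot flatten, which is why the peak in Ref.~\cite{AAK} needed a separate stage driven by another field.

\section{Models with an exact power spectrum}

The theorem transfers any smooth single-field PBH model to modified supergravity. In order not to rely on numerical results, we construct one analytically. The tool is the classical Darboux--Crum transformation \cite{Crum}, used as in Bargmann's potentials with rational Jost functions \cite{Bargmann}. The relation between inflationary spectra and inverse scattering is due to Habib, Heitmann and Jungman \cite{HHJ}. We claim no novelty for this method.

\subsection{The power spectrum}

Let $x=-\tau>0$, where $\tau$ is conformal time. In this Section primes denote $d/dx$. With $\epsilon=-\dot H/H^2$ and $z=a\sqrt{2\epsilon}$, the modes of the curvature perturbation satisfy
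\begin{equation}
(z^2\zeta_k')'+k^2z^2\zeta_k=0~,\qquad z\zeta_k\simeq\frac{e^{ikx}}{\sqrt{2k}}\quad(x\to\infty)~,\label{MS}
\end{equation}
and $P_\zeta=k^3|\zeta_k(0)|^2/2\pi^2$. We choose $z$ first and recover the background afterwards.

Fix $0<n_s<1$ and $\nu=2-n_s/2$. For $z_0=Cx^{1/2-\nu}$ the modes are Hankel functions, and
\begin{equation}
P_\zeta^{(0)}=\frac{2^{2\nu}\Gamma(\nu)^2}{8\pi^3C^2}\,k^{n_s-1}\equiv A_s\,(k/k_*)^{n_s-1}~,
\end{equation}
where $k_*=0.05~{\rm Mpc}^{-1}$. The amplitude $A_s$ fixes $C$.

\textbf{One transformation.} Let $z>0$ be smooth, and suppose that $\alpha=-xz'/z$ obeys $\nu-\frac12\le\alpha\le\nu_1-\frac12$ for some constant $\nu_1$. For $p,q>0$, consider the Riccati equations
\begin{equation}
\mu'=q^2-\mu^2+\frac{2\alpha}{x}\mu~,\qquad\omega'=\omega^2-p^2+\frac{2\alpha}{x}\omega~.\label{Ric}
\end{equation}
They state that $\psi_1=e^{\int\mu}$ and $\psi_2=e^{-\int\omega}$ solve the mode equation with $k^2=-q^2$ and $k^2=-p^2$, respectively. For constant $\alpha=\nu-\frac12$ they are solved by
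\begin{equation}
\mu_\nu=q\,\frac{I_{\nu-1}(qx)}{I_\nu(qx)}~,\qquad\omega_\nu=p\,\frac{K_{\nu-1}(px)}{K_\nu(px)}~.
\end{equation}
We use a standard property of modified Bessel functions (see e.g.\ Ref.~\cite{Segura}): for $\nu>1/2$, the ratios $I_\nu/I_{\nu-1}$ and $K_{\nu-1}/K_\nu$ increase with the argument and decrease with $\nu$.

The right-hand sides of Eq.~\eqref{Ric} increase with $\alpha$. By the comparison principle there are solutions on $(0,\infty)$ with
\begin{equation}
\mu_\nu\le\mu\le\mu_{\nu_1}~,\qquad\omega_{\nu_1}\le\omega\le\omega_\nu~.\label{sandwich}
\end{equation}
To obtain them, start $\mu$ between its bounds at a small $x$ and integrate upward, start $\omega$ at a large $x$ and integrate downward, and pass to convergent subsequences. It follows that $\mu\to\infty$ and $\omega\to0$ as $x\to0$. As $x\to\infty$, we have $\mu\to q$, $\omega\to p$ and $\mu',\omega'\to0$.

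Crum's theorem \cite{Crum} states that the Wronskian ratio $z\,{\rm Wr}(\psi_1,\psi_2,\zeta_k)/{\rm Wr}(\psi_1,\psi_2)$ solves a Schr\"odinger equation with energy $k^2$ and a new, $k$-independent potential. The denominator does not vanish, since $\mu+\omega>0$. The case $k=0$, $\zeta_0=1$ identifies the new function $z$. Evaluating the determinants, we find that
\begin{equation}
\tilde z=\frac{D}{pq}\,z~,\qquad
\tilde\zeta_k=\frac{pq}{D}\;\frac{(k^2+D)\zeta_k+(q^2-p^2)\zeta_k'/(\mu+\omega)}{(k+iq)(k-ip)}~,\qquad
D=\frac{\mu p^2+\omega q^2}{\mu+\omega}~,\label{Crum}
\end{equation}
again satisfy the differential equation in \eqref{MS}.

As $x\to\infty$, we have $D\to pq$ and $\zeta_k'\simeq ik\zeta_k$, so the vacuum condition is preserved. As $x\to0$, we have $D\to p^2$. If $\zeta_k$ has a finite limit there, then $\zeta_k'$ is bounded, as is seen by integrating Eq.~\eqref{MS} once and using that $z$ decreases with $x$. Hence $\tilde\zeta_k$ also has a finite limit, and
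\begin{equation}
\tilde P_\zeta=\frac{1+k^2/p^2}{1+k^2/q^2}\,P_\zeta~,\qquad
\frac{\tilde z}{z}=\frac{p+\rho q}{q+\rho p}~,\qquad\rho\equiv\frac{q\,\omega}{p\,\mu}~.\label{step}
\end{equation}

\textbf{Two transformations.} Fix a scale $k_p$ and a number $c>1$, and define the increasing function $\Phi(\rho)=(1+c\rho)/(c+\rho)$. First apply Eq.~\eqref{Crum} to $z_0$, with $q=k_p$ and $p=ck_p$. The result is
\begin{equation}
z_1=\frac{z_0}{\Phi(\rho_1)}~,\qquad\rho_1=\frac{K_{\nu-1}(ck_px)}{K_\nu(ck_px)}\,\frac{I_\nu(k_px)}{I_{\nu-1}(k_px)}~.
\end{equation}
The function $\rho_1$ increases, and $x\rho_1'$ is bounded by the Bessel asymptotics. Thus $z_1$ satisfies our assumption on $\alpha$.

Next apply Eq.~\eqref{Crum} to $z_1$, with $q=k_p$ and $p=k_p/c$. This gives $z=z_1\Phi(\rho_2)$. Equation \eqref{sandwich} and the monotonicity of $K_{\nu-1}/K_\nu$ imply $\rho_2\le\rho_1$, so that
\begin{equation}
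0<z\le z_0~.\label{zbound}
\end{equation}
Multiplying the two spectral factors from Eq.~\eqref{step}, we arrive at
\begin{equation}
\boxed{\;P_\zeta(k)=A_s\left(\frac{k}{k_*}\right)^{n_s-1}\left[1+\frac{{\cal A}}{\cosh^2\ln(k/k_p)}\right],\qquad{\cal A}=\frac14\left(c-\frac1c\right)^2.\;}\label{spectrum}
\end{equation}

\subsection{Inflationary solutions}

We must show that $z$ comes from an inflaton potential. Let $\ell=1/aH$, and consider the system
\begin{equation}
\ell'=1-\epsilon~,\qquad(H^{-2})'=-z^2\ell~,\qquad\chi'=zH~,\qquad\epsilon\equiv\tfrac12z^2\ell^2H^2~.\label{bg}
\end{equation}
It implies $da/d\tau=a^2H$, $\dot H=-\epsilon H^2=-\dot\chi^2/2$ and $z=a\sqrt{2\epsilon}$. Since $\chi$ is monotonic, any solution is an exact cosmology for the smooth potential $U(\chi)=(3-\epsilon)H^2$.

We start at a late time $x_e=1/k_e$, with $k_e\gg ck_p$, and set $\ell=x_e$ and $H=H_e$ there. We then integrate toward larger $x$. Put
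\begin{equation}
\epsilon_0(x)\equiv\tfrac12z_0^2x^2H_e^2=\epsilon_e\,(x/x_e)^{n_s-1}~,
\end{equation}
and choose $H_e$ so that $\epsilon_e\le(1-n_s)/4$. As long as $0<\ell\le x$, Eq.~\eqref{zbound} gives
\begin{equation}
1\ge\frac{H_e^2}{H^2}\ge1-\int_{x_e}^\infty2\epsilon_0\,\frac{dx}{x}=1-\frac{2\epsilon_e}{1-n_s}\ge\frac12~,\qquad\epsilon\le2\epsilon_0<\frac12~.
\end{equation}
Then $\frac12<\ell'\le1$, so the condition $0<\ell\le x$ persists. The solution exists for all $x\ge x_e$ and inflates throughout. Its total field excursion is finite:
\begin{equation}
\int_{x_e}^\infty zH\,dx\le\frac{4\sqrt{\epsilon_e}}{1-n_s}~.\label{range}
\end{equation}
We keep the part with $x\le x_i$. The initial time $x_i$ is so early that all modes of interest are deep inside the horizon and $U>3H_e^2$ there.

\textbf{The end of inflation.} After $x_e$ we continue $\epsilon$ smoothly, with $z$ growing, so that it reaches one within a few e-folds. Beyond that point we continue $U$ smoothly to a nondegenerate minimum with $U=0$, followed by a wall higher than $3H_e^2$. The field then stays in a bounded interval, and $\dot\chi^2\le6H_e^2$. Modes with $k\ll k_e$ are frozen during this stage \cite{Weinberg}. They receive only the usual gradient corrections, of relative order $k^2/k_e^2$.

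We now apply the theorem to this $U$, with $\Lambda^2\ge6H_e^2$ and large enough for Eq.~\eqref{Lambda}. The outcome is our second result.

\medskip\noindent{\it For any $A_s>0$, $0<n_s<1$, $k_p>0$ and ${\cal A}>0$, there is a pure modified supergravity whose linear curvature spectrum is given by Eq.~\eqref{spectrum}, up to relative corrections of order $k^2/k_e^2$. Its three isocurvature modes are heavy and decoupled throughout inflation. Inflation ends in a Minkowski vacuum with broken supersymmetry and four massive scalars.}\medskip

The parameters $k_e$ and $\epsilon_e$ are still free, and they set the duration of inflation and the tensor amplitude.

\textbf{A representative model.} Take $n_s=0.9743$, $A_s=2.1\times10^{-9}$, $\epsilon_e=2\times10^{-4}$ and $k_e=e^{50}k_*$. Four further e-folds of exit give the 54 e-folds used in Ref.~\cite{AAK}. Slow roll holds at the pivot scale, where
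\begin{equation}
r\simeq16\,\epsilon_e(k_*/k_e)^{1-n_s}\approx9\times10^{-4}~,\qquad H\approx3\times10^{-6}~.
\end{equation}
The bound \eqref{range} equals $2.2$.

The following are order-of-magnitude estimates. On the two flanks of the peak $\epsilon\propto a^{\mp2}$ approximately, which corresponds to $d^2U/d\chi^2\approx2H^2$ and $-4H^2$. With an exit over a field range of order one, $\Lambda$ is therefore a few times $H$. This puts the gravitino mass at $10^{14}$--$10^{15}$~GeV, and the upper bound \eqref{mperpb} on $m_\perp$ at order $10^{-2}M_{\rm Pl}$.

\textbf{PBH masses and their density fraction.} For a direct comparison we use the same Gaussian Press--Schechter estimate as Ref.~\cite{AAK}, taken from Refs.~\cite{PS,Inomata}. It assumes formation in the radiation era, and reads
\begin{gather}
M_{\rm PBH}\simeq10^{20}\left(\frac{7\times10^{12}}{k\,{\rm Mpc}}\right)^2{\rm g}~,\qquad
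f\simeq\frac{1.2\times10^{24}}{\sqrt{M_{\rm PBH}/{\rm g}}}\;\frac{\sigma}{\sqrt{2\pi}\,\delta_c}\,e^{-\delta_c^2/2\sigma^2}~,\\
\sigma^2(k)=\frac{16}{81}\int\frac{dq}{q}\left(\frac qk\right)^4e^{-q^2/k^2}P_\zeta(q)~.
\end{gather}
The total fraction $f_{\rm tot}=\int f\,d\ln M_{\rm PBH}$ is a continuous and strictly increasing function of ${\cal A}$. It is negligible at ${\cal A}=0$ and exceeds one at large ${\cal A}$. For every $k_p$ and every threshold $\delta_c$, exactly one value of ${\cal A}$ thus gives $f_{\rm tot}=1$.

To estimate that value, we neglect the tilt across the peak. With $j=k_p^2/k^2$ and the exponential integral $E_1$,
\begin{equation}
\sigma^2\simeq\frac{32}{81}\,P_\zeta(k_p)\,j\left[1+j-j(2+j)e^jE_1(j)\right].
\end{equation}
The maximum is about $0.087P_\zeta(k_p)$ and lies near $j=1.5$. Masses from $10^{22}$~g down to $10^{17}$~g correspond to $k_p$ from about $10^{12}$ to $3\times10^{14}~{\rm Mpc}^{-1}$. Over this range, $f\sim1$ requires $\delta_c/\sigma$ between $7.3$ and $8.1$. For $\delta_c=0.4$ this means $P_\zeta(k_p)\approx0.03$, so that ${\cal A}\approx3\times10^7$ and $c\approx10^4$.

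The condition $ck_p\ll k_e\approx3\times10^{20}~{\rm Mpc}^{-1}$ holds throughout this range. For $k\le1~{\rm Mpc}^{-1}$, the bracket in Eq.~\eqref{spectrum} differs from one by less than $10^{-15}$. The peak therefore has no observable effect on the tilt, and the running at CMB scales is negligible.

\section{Conclusions and comments}

We have shown that the low tilt found in Refs.~\cite{AAK,IK1} is a property of the particular functions $N$ and ${\cal F}$ used there, and is not imposed by modified supergravity. The same Lagrangian \eqref{master}, with no matter and no further superderivatives, contains every smooth single-field model on a bounded range as an exact truncation. The function $N$ follows from Eqs.~\eqref{ansatz} and \eqref{ODE}.

For PBH dark matter this brings three improvements. First, the tilt can take either central value in Eq.~\eqref{obs} for any mass in the allowed window, in place of $n_s\approx0.946$. Second, all four scalars are included, and the three that do not drive inflation are proved to be heavy and decoupled. Third, the supergravity multiplet breaks supersymmetry in the final vacuum, so the matter superfield of Ref.~\cite{AAK2} is not required.

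These results have limits. The function $N$ is designed for the chosen potential, so the tuning needed for PBH production is moved into $N$ and is not explained. Our models are not small deformations of Starobinsky supergravity about $\cR=0$, and we have not shown that a low-order polynomial $N$ suffices. The vacuum is a local minimum whose lifetime we have not computed. The analysis is at tree level, and a reheating history is assumed rather than derived.

The PBH abundance is a Gaussian estimate. Non-Gaussian tails or another collapse criterion would change the required value of ${\cal A}$. Since ${\cal A}$ is independent of $n_s$ and $k_p$, such a change would not restore the conflict with the CMB. Moreover, the truncation is nonlinear, so classical single-field calculations of these effects, and of the induced gravitational waves, apply to our models without modification.

\begin{appendices}

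\section{A ghost-free extension of $N$}

Extend $w$ and $g$ smoothly a little beyond the segment $s(I)$, and fix $\xi$ as in Sec.~5.2. Since $J_{S\bar S}=g>0$ on the segment, it is also positive on a thin closed ellipse that contains the segment in its interior. Write this ellipse as $\{Y\le0\}$, where $Y(s,y)$ is a strictly convex quadratic polynomial, even in $y$.

Multiply $J$ by a smooth cutoff of compact support that is even in $y$ and equals one near the ellipse. Call the result $J_c$. Let $\theta(Y)$ be smooth and convex, with $\theta=0$ for $Y\le0$ and $d\theta/dY>0$ for $Y>0$. Then
\begin{equation}
\partial_S\partial_{\bar S}\,\theta(Y)=\frac{d^2\theta}{dY^2}\,|Y_S|^2+\frac{d\theta}{dY}\,Y_{S\bar S}
\end{equation}
vanishes on the ellipse and is positive outside it.

The points in the support of $J_c$ where $\partial_S\partial_{\bar S}J_c\le0$ form a compact set disjoint from the ellipse. For a sufficiently large constant $L$, the function $J_c+L\,\theta(Y)$ therefore has a positive Laplacian everywhere. It is even in $y$ and coincides with Eq.~\eqref{ansatz} near the segment, so nothing in Secs.~4 and 5 changes.

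\section{The axion mass}

The vector $v=\partial_b$ is a Killing vector of the metric \eqref{metric}, with $|v|^2=6/P^2$. On the real slice it is normal to the slice. We have $\nabla_vv=-\frac12\nabla|v|^2=\kappa|v|^2\partial_\varphi$, and Eq.~\eqref{V} gives $\partial_b^2V=6M^2/gP^2$. Hence
\begin{equation}
\nabla^2V(e_b,e_b)=\frac{\partial_b^2V}{|v|^2}-\kappa\,\partial_\varphi V=\frac{M^2}{g}-\kappa U'\cos\vartheta~.
\end{equation}

A Killing vector is a Jacobi field along every geodesic, so that
\begin{equation}
|v|^2\,{\cal K}(e_b,\Sigma)=|\nabla_\Sigma v|^2-\frac12\frac{d^2|v|^2}{d\chi^2}~.
\end{equation}
The one-form dual to $v$ is $v^\flat=6P^{-2}(db-{\cal B})$, and $d{\cal B}=2J_{S\bar S}\,ds\wedge dy$. On the slice this gives
\[
dv^\flat=-2\kappa\,d\varphi\wedge v^\flat-12gP^{-2}\,ds\wedge dy~.
\]
Using $\nabla_\Sigma v^\flat=\frac12\iota_\Sigma dv^\flat$ and $(ds/d\chi)^2=P\sin^2\vartheta/6g$, we get
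\begin{equation}
|\nabla_\Sigma v|^2=\kappa^2|v|^2\left(\cos^2\vartheta+\tfrac14\sin^2\vartheta\right).
\end{equation}
Equation \eqref{tangent} implies $d^2\varphi/d\chi^2=-\frac{\kappa}{2}\sin^2\vartheta$, and so
\begin{equation}
\frac12\frac{d^2|v|^2}{d\chi^2}=\kappa^2|v|^2\left(2\cos^2\vartheta+\tfrac12\sin^2\vartheta\right).
\end{equation}
It follows that ${\cal K}(e_b,\Sigma)=-(1+3\cos^2\vartheta)/6$, which proves Eq.~\eqref{Mbb}.

\end{appendices}

\end{document}
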